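\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{itheo}{Theorem}[section]
\newtheorem{idefi}[itheo]{Definition}
\newtheorem{pr}{Proposition}[subsection]
\newtheorem{lem}[pr]{Lemma}
\newtheorem{defi}[pr]{Definition}
\theoremstyle{remark}
\newtheorem{irema}[itheo]{Remark}
\newtheorem{rema}[pr]{Remark}
\numberwithin{equation}{subsection}

\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\cW{\mathcal{W}}
\newcommand\cX{\mathcal{X}}
\newcommand\Dp{\mathcal{D}_p}
\newcommand\Db{\mathcal{D}^b}
\newcommand\Du{\mathcal{D}^u}
\newcommand\DQ{\mathcal{D}_Q}
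\newcommand\Rmod{R\text{-}\mathrm{mod}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Cone{Cone}
\DeclareMathOperator\Qcoh{Qcoh}
\DeclareMathOperator\hocolim{hocolim}

\begin{document}

\title{Transferring semi-orthogonal decompositions on proper schemes:\\ a short proof without alterations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a scheme proper over a Noetherian ring. Bondarko proved that the semi-orthogonal decompositions of $D_{perf}(X)$ correspond bijectively to those of $D^b_{coh}(X)$, and that they extend to several larger derived categories. His proof uses two representability theorems of Neeman, and parts of it require regular alterations or projectivity. We give a short proof of the whole theorem that needs neither these theorems nor these hypotheses.

There are two main steps. The graph of an affine chart shows that perfect complexes detect the coherence of cohomology sheaves. A Noetherian induction shows that a transformation between bounded above homological functors on $D^b_{coh}(X)$ is invertible once it is invertible on perfect complexes. We also obtain that every finite homological functor on $D^b_{coh}(X)$ is corepresented by a perfect complex, over any Noetherian ring.
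\end{abstract}

\noindent\textbf{\textit{2020 Mathematics Subject Classification.}} 14F08, 18G80 (Primary), 18A40 (Secondary).

\noindent\textbf{\textit{Key words and phrases.}} Semi-orthogonal decomposition, admissible subcategory, perfect complex, representable functor, Noetherian induction.

\tableofcontents

\section{Introduction}

The purpose of this note is to give a simple proof of the main theorem of Bondarko's paper \cite{bon}. That theorem moves one-sided admissible subcategories between the derived categories attached to a proper scheme. We need some notation to state it; all subcategories below are strictly full.

\begin{idefi}\label{dmain}
Let $\cT$ and $\cT'$ be triangulated subcategories of a triangulated category $\cD$.
\begin{enumerate}
\item $\cT$ is \emph{left} (resp. \emph{right}) \emph{admissible} in $\cD$ if its inclusion has a left (resp. right) adjoint.

\item $\cT^\perp_{\cT'}$ consists of the $N\in\cT'$ with $\Hom(M,N)=0$ for all $M\in\cT$. Likewise, ${}^\perp_{\cT'}\cT$ consists of the $N\in\cT'$ with $\Hom(N,M)=0$ for all $M\in\cT$.

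\item When $\cD$ has coproducts, $\cT^{\coprod}$ denotes the closure of $\cT$ under cones and coproducts.

\item We fix a commutative Noetherian ring $R$ and a scheme $X$ proper over $R$. The category of finitely generated $R$-modules is denoted by $\Rmod$.

\item Put $\DQ=D(\Qcoh X)$. Let $\Dp\subset\DQ$ be the subcategory of perfect complexes, and $\Du\subset\DQ$ that of the complexes $N$ whose cohomology sheaves $\cH^i(N)$ are all coherent. Inside $\Du$, the condition that $\cH^i(N)=0$ for $i\gg0$ (resp. $i\ll0$) defines $\cD^-$ (resp. $\cD^+$). Finally, $\Db=\cD^-\cap\cD^+$.
\end{enumerate}
\end{idefi}

\begin{itheo}\label{tmain}
Let $\cC$ be any of the categories $\Db$, $\cD^-$, $\cD^+$, $\Du$, $\DQ$.

1. Let $\cX$ be left (resp. right) admissible in $\Dp$. Then $\cX^\perp_{\cC}$ is left (resp. right) admissible in $\cC$, and so is $\cX^{\coprod}$ in $\DQ$. Moreover, $\cX^\perp_{\DQ}=(\cX^\perp_{\Db})^{\coprod}$.

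2. Let $\cW$ be left (resp. right) admissible in $\Db$. Then $\cW=\cX^\perp_{\Db}$ for some left (resp. right) admissible subcategory $\cX$ of $\Dp$. Moreover, $\cW^{\coprod}\cap\cC$ is left (resp. right) admissible in $\cC$.

3. The map $\cE\mapsto\cE\cap\Dp$ is a bijection from the right admissible subcategories of $\Db$ to the left admissible subcategories of $\Dp$.
\end{itheo}

\begin{irema}
1. This statement contains all four parts of \cite[Theorem 1.3]{bon}, and it has fewer hypotheses. There, assertions 2 and 3 are proved when $X$ is regular of finite dimension or all its integral closed subschemes have regular alterations. The cases $\cC=\cD^+$ and $\cC=\Du$ are proved there for projective $X$.

2. An earlier special case of assertion 3 is \cite[Theorem A.1]{kks}. For projective schemes over a perfect field, assertion 3 was found independently by Kuznetsov and Shinder \cite{ks}.
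\end{irema}

As Bondarko observed, such a theorem follows formally once the categories involved are described by means of homological functors. The difficulty lies in these descriptions. We prove the following ones directly.

\begin{itheo}\label{tfun}
I. Let $N\in\DQ$. Then $N\in\Du$ if and only if $\Hom(P,N)\in\Rmod$ for every $P\in\Dp$.

Moreover, $\cH^i(N)=0$ for $i\gg0$ (resp. $i\ll0$) if and only if for every $P\in\Dp$ we have $\Hom(P,N[i])=0$ for $i\gg0$ (resp. $i\ll0$).

II. Let $H:\Db\to\Rmod$ be an $R$-linear homological functor. Assume that $H$ is \emph{finite}, that is, for every $N\in\Db$ we have $H(N[i])=0$ for $|i|\gg0$. Then $H\cong\Hom(Q,-)$ for some $Q\in\Dp$.
\end{itheo}

\begin{irema}\label{rfun}
1. The resulting descriptions of $\Db$ and $\cD^-$ are known. They follow from Neeman's work \cite[Corollary 0.5]{neeA}, and other proofs were given by Rossanigo \cite{ros} and Sanders \cite{san}; see also \cite{bznp}. The boundedness criterion can be found in \cite[Tag 0GEI]{stacks}. For projective $X$, part I is \cite[Theorem 1.5(II.1)]{bon}, which develops \cite[Theorem A.1]{bvdb}.

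2. Part II was stated by Rouquier \cite{rou} for projective schemes over a perfect field. Neeman \cite[Theorem 0.2]{neeB} proved it assuming the existence of regular alterations, which give strong generation. Our main point is that strong generation can be replaced by the elementary Lemma \ref{lind}. We do not know of an earlier occurrence of this lemma.

3. We use none of the results just mentioned, and no result of \cite{bon}. The deepest facts we quote are the existence of a perfect generator and the approximation of coherent complexes by perfect ones.
\end{irema}

The note is arranged as follows. In \S\ref{sprel} we state the standard facts that will be used. In \S\ref{smain} we deduce Theorem \ref{tmain} from Theorem \ref{tfun}, and then prove the latter. In \S\ref{ssupp} we remove the extra hypotheses from the rest of \cite[Theorem 1.5]{bon} and compare our proof with the earlier ones.

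\section{Preliminaries}\label{sprel}

Nothing in this section is new. Schemes are treated in \S\ref{sschemes}, and decompositions in \S\ref{sdec}.

\subsection{Some conventions and standard statements}\label{sschemes}

\begin{itemize}
\item A class of objects is \emph{closed under extensions} if it contains the term $B$ of a distinguished triangle $A\to B\to C\to A[1]$ whenever it contains $A$ and $C$.

\item An object $G$ is a \emph{generator} if the vanishing of $\Hom(G,M[i])$ for all $i$ forces $M=0$.

\item For a sequence $M_0\to M_1\to\cdots$, the object $\hocolim M_n$ is the cone of the endomorphism $1-\mathrm{shift}$ of $\coprod M_n$; see \cite{bn}. If a homological functor $h$ respects coproducts, then the long exact sequence gives $h(\hocolim M_n)\cong\varinjlim h(M_n)$.

\item For a separated Noetherian scheme $Y$ we put $D(Y)=D(\Qcoh Y)$. It is equivalent to the derived category of $\cO_Y$-modules with quasi-coherent cohomology \cite[Tag 09T4]{stacks}. The symbols $D^{\le m}(Y)$, $\tau_{\le m}$ and $\tau_{\ge m}$ refer to the standard $t$-structure. The support of a complex is the set-theoretic support of its cohomology.

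\item The functors $\otimes$, $f^*$ and $f_*$ are derived. We use the projection formula \cite[Tag 08EU]{stacks} and the natural isomorphism $\Hom(P,N)\cong H^0(Y,P^\vee\otimes N)$, where $P$ is perfect and $P^\vee$ is its dual.
\end{itemize}

\begin{pr}\label{pfacts}
Let $Y$ be a separated Noetherian scheme.

1. The compact objects of $D(Y)$ are the perfect complexes, and $D(Y)$ has a perfect generator. If $G$ is any perfect generator, then every perfect complex is obtained from finitely many shifts of $G$ by taking extensions and direct summands.

2. Let $N\in D^b_{coh}(Y)$ be supported in a closed subset $Z$, and let $m\in\mathbb Z$. Then there is a distinguished triangle $P\to N\to C\to P[1]$ in which $P$ is perfect and supported in $Z$, and $C\in D^{\le m}(Y)$.

3. There is an integer $d\ge0$ such that $H^i(Y,M)=0$ for all $M\in D^{\le0}(Y)$ and $i>d$. If $Y$ is proper over $R$, then $H^i(Y,\cF)\in\Rmod$ for all $i$ and all coherent sheaves $\cF$.

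4. Every coherent sheaf on $Y$ has a finite filtration each of whose factors is a non-zero coherent ideal of $\cO_W$, for some integral closed subscheme $W\subset Y$.
\end{pr}
\begin{proof}
Assertion 1 is \cite[Theorems 3.1.1 and 2.1.2]{bvdb}. Assertion 2 is due to Lipman and Neeman \cite[Theorem 4.1]{ln}; the form with supports is \cite[Tag 08ES]{stacks}. For assertion 3 see \cite[Tags 08D5, 02O5]{stacks}, and for assertion 4 see \cite[Tag 01YF]{stacks}.
\end{proof}

\subsection{Semi-orthogonal decompositions: a reminder}\label{sdec}

\begin{defi}
A \emph{(semi-orthogonal) decomposition} of a triangulated category $\cT$ is a pair $(\cL,\cR)$ of triangulated subcategories such that $\Hom(\cL,\cR)=0$ and every $N\in\cT$ fits into a distinguished triangle
\begin{equation}\label{edec}
\lambda N\to N\to\rho N\to\lambda N[1],\qquad \lambda N\in\cL,\quad \rho N\in\cR.
\end{equation}
We call $\lambda$ and $\rho$ the \emph{projections}.
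\end{defi}

\begin{pr}\label{pdec}
1. For a decomposition $(\cL,\cR)$ of $\cT$ we have $\cR=\cL^\perp_\cT$ and $\cL={}^\perp_\cT\cR$. Every morphism extends uniquely to a morphism of the triangles (\ref{edec}), and this makes $\lambda$ and $\rho$ exact functors. They are $R$-linear if $\cT$ is. They respect coproducts if $\cT$ has coproducts and $\cL$, $\cR$ are closed under them.

2. The map $(\cL,\cR)\mapsto\cL$ (resp. $(\cL,\cR)\mapsto\cR$) is a bijection from the decompositions of $\cT$ to its right (resp. left) admissible subcategories.

3. Let $\cD$ have coproducts, and let $\cA\subset\cD$ be an essentially small triangulated subcategory of compact objects. Then $(\cA^{\coprod},\cA^\perp_\cD)$ is a decomposition of $\cD$, and both components are closed under coproducts. In particular, $\DQ=\Dp^{\coprod}$.
\end{pr}
\begin{proof}
For assertions 1 and 2 see \cite[\S1]{bk} or \cite[\S2]{kuz}; linearity and the statement on coproducts follow from the uniqueness. In assertion 3 the category $\cA^{\coprod}$ is compactly generated, so its inclusion has a right adjoint by \cite[Theorem 4.1]{nee96}. Its right orthogonal is $\cA^\perp_\cD$, which is closed under coproducts by compactness.
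\end{proof}

\section{Main results}\label{smain}

In \S\ref{sabs} and \S\ref{sgeom} we reduce Theorem \ref{tmain} to Theorem \ref{tfun}. The two parts of Theorem \ref{tfun} are proved in \S\ref{scoh} and \S\ref{srep}, which do not depend on this reduction.

\subsection{The abstract part of the argument}\label{sabs}

The ideas of this subsection are Bondarko's; compare Theorem 3.1.1, Proposition 4.1.5 and Remark 4.1.6(1) of \cite{bon}. We include complete proofs.

\begin{pr}\label{pabs}
Let $\cT\subset\cT'\subset\cD$ be triangulated categories. Assume that $\cD$ has coproducts, that $\cT$ is essentially small and consists of compact objects, and that $\cD=\cT^{\coprod}$.

I. Let $(\cL,\cR)$ be a decomposition of $\cT$, with projections $\lambda,\rho$.

1. Both $(\cL^{\coprod},\cR^{\coprod})$ and $(\cL^\perp_\cD,\cR^\perp_\cD)$ are decompositions of $\cD$.

2. Let $\lambda',\rho'$ be the projections of $(\cL^\perp_\cD,\cR^\perp_\cD)$. For $P\in\cT$ and $N\in\cD$ the natural maps
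\[\Hom(P,\lambda'N)\leftarrow\Hom(\rho P,\lambda'N)\to\Hom(\rho P,N)\]
are bijective.

3. If $\lambda'(\cT')\subset\cT'$, then $(\cL^\perp_{\cT'},\cR^\perp_{\cT'})$ is a decomposition of $\cT'$. In this case $\cL^\perp_\cD=(\cL^\perp_{\cT'})^{\coprod}$ and $\cR^\perp_\cD=(\cR^\perp_{\cT'})^{\coprod}$.

II. Conversely, let $(\cL',\cR')$ be a decomposition of $\cT'$, with projections $\lambda',\rho'$. Assume that for every $P\in\cT$ the functor $\Hom(P,\lambda'(-))$ on $\cT'$ is corepresented by an object of $\cT$. Then $(\cL',\cR')=(\cL^\perp_{\cT'},\cR^\perp_{\cT'})$ for some decomposition $(\cL,\cR)$ of $\cT$.
\end{pr}
\begin{proof}
I.1. By Proposition \ref{pdec}(3), $(\cL^{\coprod},\cL^\perp_\cD)$ and $(\cR^{\coprod},\cR^\perp_\cD)$ are decompositions of $\cD$. So we only need the equality $\cR^{\coprod}=\cL^\perp_\cD$. The right side contains $\cR$ and is closed under coproducts, hence it contains $\cR^{\coprod}$. Now decompose an object $N\in\cL^\perp_\cD$ with respect to $(\cR^{\coprod},\cR^\perp_\cD)$. Its second component lies in $\cL^\perp_\cD\cap\cR^\perp_\cD=\cT^\perp_\cD=0$, and so $N\in\cR^{\coprod}$.

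2. This holds because $\Hom(\lambda P,\lambda'N[i])=0=\Hom(\rho P,\rho'N[i])$ for all $i$.

3. By (\ref{edec}), $\rho'$ also preserves $\cT'$, which gives the first claim. The functor $\lambda'$ is exact, respects coproducts, and sends $\cT$ into $\cL^\perp_{\cT'}$. Hence it sends $\cD=\cT^{\coprod}$ into $(\cL^\perp_{\cT'})^{\coprod}\subset\cL^\perp_\cD$. Its essential image is $\cL^\perp_\cD$, so this inclusion is an equality. The same argument applies to $\rho'$.

II. Put $\cL={}^\perp_\cT\cL'$ and $\cR={}^\perp_\cT\cR'=\cL'\cap\cT$; then $\Hom(\cL,\cR)=0$. Given $P\in\cT$, choose $Q\in\cT$ with $\Hom(Q,-)\cong\Hom(P,\lambda'(-))$. Since $\lambda'$ kills $\cR'$, we have $Q\in\cR$.

The morphisms $\lambda'N\to N$ give a transformation $\Hom(Q,-)\to\Hom(P,-)$ of functors on $\cT'$, which is invertible on $\cL'$. By the Yoneda lemma it is induced by some $f:P\to Q$, and the invertibility gives $\Cone(f)[-1]\in\cL$. Thus $(\cL,\cR)$ is a decomposition of $\cT$.

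By construction, $\cL'\subset\cL^\perp_{\cT'}$ and $\cR'\subset\cR^\perp_{\cT'}$. Since $\Hom(\cL^\perp_{\cT'},\cR^\perp_{\cT'})=0$ by assertion I.1, Proposition \ref{pdec}(1) shows that both inclusions are equalities.
\end{proof}

\subsection{The deduction of Theorem \ref{tmain}}\label{sgeom}

\begin{proof}[Proof of Theorem \ref{tmain}]
We use Proposition \ref{pabs} with $\cT=\Dp$ and $\cD=\DQ$.

1. Write $\cX=\cR$ (resp. $\cX=\cL$) for a decomposition $(\cL,\cR)$ of $\Dp$. Proposition \ref{pabs}(I.2) gives $R$-linear isomorphisms
\[\Hom(P,\lambda'N[i])\cong\Hom(\rho P,N[i])\qquad(P\in\Dp,\ N\in\DQ,\ i\in\mathbb Z).\]
As $\rho P$ is perfect, Theorem \ref{tfun}(I) shows that $\lambda'$ preserves each of the five categories $\cC$. All the claims now follow from Proposition \ref{pabs}(I.1, I.3) and Proposition \ref{pdec}(2).

2. Write $\cW=\cR'$ (resp. $\cW=\cL'$) for a decomposition $(\cL',\cR')$ of $\Db$, with projections $\lambda',\rho'$. For $P\in\Dp$ the functor $\Hom(P,\lambda'(-))$ is $R$-linear and homological. By Theorem \ref{tfun}(I) it takes values in $\Rmod$ and is finite. By Theorem \ref{tfun}(II) it is corepresented by a perfect complex. So Proposition \ref{pabs}(II) provides the required $\cX$. By assertion 1, $\cW^{\coprod}\cap\cC=\cX^\perp_{\cC}$, and this category is left (resp. right) admissible in $\cC$.

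3. By assertions 1 and 2, the rule $(\cL,\cR)\mapsto\cL^\perp_{\Db}$ maps the decompositions of $\Dp$ onto the right admissible subcategories of $\Db$. Its composite with $\cE\mapsto\cE\cap\Dp$ is the bijection $(\cL,\cR)\mapsto\cR$ of Proposition \ref{pdec}(2). Hence both maps are bijective.
\end{proof}

\subsection{The proof of Theorem \ref{tfun}(I): the graph of a chart}\label{scoh}

Fix a perfect generator $G$ of $\DQ$.

\begin{lem}\label{lgraph}
For every affine open $U\subset X$ there is an integer $a$ with the following property. Let $N\in\DQ$, and assume that the $R$-modules $H^i(X,G\otimes N)$ with $|i|\le a$ are finitely generated (resp. zero). Then $\cH^0(N)|_U$ is coherent (resp. zero).
\end{lem}
\begin{proof}
Choose a surjection of $R$-algebras $B=R[t_1,\dots,t_r]\to\cO(U)$. Put $Y=X\times_R\Spec B$. Let $p:Y\to X$ be the projection, and let $\gamma:U\to Y$ be given by the two embeddings of $U$. The composite $U\to Y\to\Spec B$ is a closed immersion and $Y\to\Spec B$ is separated. Hence $\gamma$ is a closed immersion, and $\gamma_*\cO_U$ is a coherent sheaf.

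For $K\in D(Y)$ consider the $B$-module
\[T(K,N)=H^0(Y,K\otimes p^*N).\]
It is homological in $K$. The projection formula gives $B$-linear isomorphisms, natural in $N$:
\begin{align}
T(\gamma_*\cO_U,N)&\cong H^0(U,N|_U)\cong\Gamma(U,\cH^0(N)),\label{egraph}\\
T(p^*G[i],N)&\cong H^i(X,G\otimes N)\otimes_RB.\label{egen}
\end{align}
For the first we use that $p\gamma$ is the inclusion of $U$. For the second we use that $B$ is free over $R$ and that $H^i(X,-)$ respects coproducts.

Take $d$ as in Proposition \ref{pfacts}(3) for $Y$. By Proposition \ref{pfacts}(2) there is a distinguished triangle $K\to\gamma_*\cO_U\to C\to K[1]$ with $K$ perfect and $C\in D^{\le-d-1}(Y)$. Consider the maps
\[T(K,\tau_{\le0}N)\to T(\gamma_*\cO_U,\tau_{\le0}N)\to T(\gamma_*\cO_U,N).\]
The first is surjective, because $T(C,\tau_{\le0}N)=0$ by the choice of $d$. The second is bijective by (\ref{egraph}). Their composite factors through $T(K,N)$. Therefore $\Gamma(U,\cH^0(N))$ is a quotient of the $B$-module $T(K,N)$.

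Since $p$ is affine, $p_*$ kills no non-zero object, and so $p^*G$ is a perfect generator of $D(Y)$. By Proposition \ref{pfacts}(1) there is an $a$ such that $K$ is obtained from the objects $p^*G[i]$, $|i|\le a$, by extensions and direct summands. Neither $K$ nor $a$ depends on $N$. As $B$ is Noetherian, (\ref{egen}) shows that $T(K,N)$ is finitely generated over $B$ (resp. zero). Hence $\Gamma(U,\cH^0(N))$ is finitely generated over $\cO(U)$ (resp. zero).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tfun}(I)]
We have $H^i(X,G\otimes N)\cong\Hom(G^\vee[-i],N)$. So the ``if'' statements follow by applying Lemma \ref{lgraph} to the members of a finite affine cover of $X$ and to all shifts of $N$.

For the converse, let $P$ be perfect and put $M=P^\vee\otimes N$. Locally $P^\vee$ is a bounded complex of finite free modules. Hence $M$ inherits from $N$ the coherence of cohomology, as well as boundedness on either side. With $d$ as in Proposition \ref{pfacts}(3) for $X$, we have
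\[\Hom(P,N[i])\cong H^i(X,M)\cong H^i(X,\tau_{\ge i-d}\,\tau_{\le i}M).\]
By the same proposition, this module is finitely generated (resp. zero) if the sheaves $\cH^j(M)$ with $i-d\le j\le i$ are coherent (resp. zero).
\end{proof}

\begin{rema}
Building the diagonal out of external products is an old device; see, for instance, the proof of \cite[Theorem 3.1.4]{bvdb}. Graphs of local embeddings also occur in the derived Chow lemma of \cite{stacks}, which is used there to recognize pseudo-coherent complexes. In our proof the polynomial ring $B$ makes flatness of $X$ over $R$ unnecessary, and the truncation $\tau_{\le0}$ takes care of unbounded $N$.
\end{rema}

\subsection{The proof of Theorem \ref{tfun}(II): Noetherian induction}\label{srep}

We first describe $H$ on perfect complexes. This is Brown's construction with finitely many cells at each stage. Versions of it appear in \cite[\S2]{bvdb}, \cite[\S4]{rou}, \cite{neeA} and \cite{mod}.

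\begin{lem}\label{ltower}
Let $\cT$ be $\Dp$ or $\Dp^{op}$, and let $H:\cT\to\Rmod$ be an $R$-linear homological functor. Then there are a tower $P_0\leftarrow P_1\leftarrow\cdots$ in $\cT$ and compatible elements $x_n\in H(P_n)$ such that the map
\begin{equation}\label{etheta}
\theta_N:\varinjlim\Hom(P_n,N)\to H(N),\qquad (f:P_n\to N)\mapsto H(f)(x_n),
\end{equation}
is bijective for every $N\in\cT$.
\end{lem}
\begin{proof}
The morphism modules of $\cT$ are finitely generated by Theorem \ref{tfun}(I). Put $G_n=\bigoplus_{|i|\le n}G[i]$, and start with $P_0=0$.

Given $P_n$ and $x_n$, choose generators $u_1,\dots,u_k$ of the kernel of $\Hom(P_n,G_n)\to H(G_n)$, and generators $y_1,\dots,y_l$ of $H(G_n)$. Form a distinguished triangle
\[Q\to P_n\xrightarrow{(u_1,\dots,u_k)}G_n^{\oplus k}\to Q[1].\]
The image of $x_n$ in $H(G_n^{\oplus k})$ is zero, so $x_n$ lifts to some $x\in H(Q)$. Set $P_{n+1}=Q\oplus G_n^{\oplus l}$ and $x_{n+1}=(x,y_1,\dots,y_l)$. The transition morphism is the composite $P_{n+1}\to Q\to P_n$.

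Then $\Hom(P_{n+1},G_n)\to H(G_n)$ is surjective, and the kernel of $\Hom(P_n,G_n)\to H(G_n)$ maps to zero in $\Hom(P_{n+1},G_n)$. Both properties pass to the summands $G[i]$ of $G_n$. Hence $\theta_{G[i]}$ is bijective for every $i$. Both sides of (\ref{etheta}) are homological in $N$, so Proposition \ref{pfacts}(1) and the five lemma finish the proof.
\end{proof}

The next lemma carries us from $\Dp$ to $\Db$. It holds for any separated Noetherian scheme.

\begin{lem}\label{lind}
Let $\cG$ be a class of objects of $\Db$ that contains $\Dp$ and is closed under extensions. Assume that for every $N\in\Db$ we have $N[i]\in\cG$ for $i\gg0$. Then $\cG$ contains all objects of $\Db$.
\end{lem}
\begin{proof}
For a closed subset $Z\subset X$, let $\Db_Z\subset\Db$ consist of the complexes supported in $Z$. We prove that $\Db_Z\subset\cG$. By Noetherian induction we may assume this for all closed subsets strictly contained in $Z$. Give $Z$ the reduced structure, and choose $n$ such that $\cO_Z[i]\in\cG$ for all $i\ge n$.

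We claim that $\cF[i]\in\cG$ for all $i\ge n$ and all coherent sheaves $\cF$ supported in $Z$. By Proposition \ref{pfacts}(4) we may assume that $\cF$ is a non-zero ideal of $\cO_W$ with $W\subset Z$ integral. If $W\ne Z$, the inductive hypothesis applies. If $W=Z$, then $\cO_Z/\cF$ has support strictly smaller than $Z$, and the claim follows from the distinguished triangle
\[(\cO_Z/\cF)[i-1]\to\cF[i]\to\cO_Z[i]\to(\cO_Z/\cF)[i].\]

A bounded complex is an iterated extension of its shifted cohomology sheaves. Hence $\Db_Z\cap D^{\le-n}(X)\subset\cG$. By Proposition \ref{pfacts}(2), every $N\in\Db_Z$ fits into a distinguished triangle $P\to N\to C\to P[1]$ with $P\in\Dp$ and $C\in\Db_Z\cap D^{\le-n}(X)$. Thus $N\in\cG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tfun}(II)]
\emph{Step 1: the candidate.} Apply Lemma \ref{ltower} to the restriction of $H$ to $\Dp$, and put $F=\hocolim P_n^\vee\in\DQ$. For $N\in\Db$ the homological functor $H^0(X,-\otimes N)$ respects coproducts. So we have natural isomorphisms
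\[H'(N):=H^0(X,F\otimes N)\cong\varinjlim H^0(X,P_n^\vee\otimes N)\cong\varinjlim\Hom(P_n,N).\]
Formula (\ref{etheta}) makes sense for all $N\in\Db$. It defines a transformation $\theta:H'\to H$ of $R$-linear homological functors on $\Db$, which is invertible on $\Dp$.

For perfect $P$ we get $\Hom(P,F[i])\cong H(P^\vee[i])$. These modules are finitely generated and vanish for $|i|\gg0$. Hence $F\in\Db$ by Theorem \ref{tfun}(I).

\emph{Step 2: $\theta$ is invertible.} Let $\cG$ be the class of those $N\in\Db$ for which $\theta_{N[i]}$ is surjective for all $i\ge0$ and injective for all $i\ge1$. It contains $\Dp$.

Let $A\to B\to C\to A[1]$ be a distinguished triangle with $A,C\in\cG$. For $i\ge0$, the map $\theta$ is surjective at $A[i]$ and $C[i]$ and injective at $A[i+1]$. For $i\ge1$, it is injective at $A[i]$ and $C[i]$ and surjective at $C[i-1]$. The two four lemmas give $B\in\cG$. So $\cG$ is closed under extensions.

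For any $N\in\Db$ the complex $F\otimes N$ is bounded above, so $H'(N[i])=0$ for $i\gg0$ by Proposition \ref{pfacts}(3). Also $H(N[i])=0$ for $i\gg0$. Hence $N[i]\in\cG$ for $i\gg0$.

By Lemma \ref{lind}, $N[-1]\in\cG$ for every $N\in\Db$. Therefore $\theta_N$ is bijective.

\emph{Step 3: $F$ is perfect.} Let $x\in X$ be a closed point, and view its residue field $k(x)$ as a coherent sheaf. By Step 2,
\[H^i(F_x\otimes_{\cO_{X,x}}k(x))\cong H'(k(x)[i])\cong H(k(x)[i])=0\qquad\text{for }|i|\gg0.\]
So the minimal free resolution of $F_x$ is bounded. Since $F\in\Db$, it follows that $F$ is perfect on a neighbourhood of $x$. These neighbourhoods cover $X$, because every non-empty closed subset of $X$ contains a closed point.

Thus $F$ is perfect, and $H\cong H^0(X,F\otimes-)\cong\Hom(F^\vee,-)$.
\end{proof}

This completes the proofs of Theorems \ref{tfun} and \ref{tmain}.

\section{Supplements and remarks}\label{ssupp}

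This section is not needed for the main theorem. It contains a further consequence of our lemmas (\S\ref{smore}) and a comparison with the literature (\S\ref{scomp}).

\subsection{More on functors from perfect complexes}\label{smore}

\begin{pr}\label{pmore}
1. Every $R$-linear homological functor $H:\Dp^{op}\to\Rmod$ is isomorphic to $\Hom(-,F)|_{\Dp}$ for some $F\in\Du$.

2. If $N\in\Du$ and $M\in\DQ$, then every transformation $\phi:\Hom(-,N)|_{\Dp}\to\Hom(-,M)|_{\Dp}$ is induced by a morphism $N\to M$.
\end{pr}
\begin{proof}
1. Lemma \ref{ltower} for $\cT=\Dp^{op}$ gives a sequence $P_0\to P_1\to\cdots$ in $\Dp$ with $H\cong\varinjlim\Hom(-,P_n)$. So $F=\hocolim P_n$ represents $H$, and $F\in\Du$ by Theorem \ref{tfun}(I).

2. Apply this construction to $H=\Hom(-,N)|_{\Dp}$. The compatible morphisms $x_n:P_n\to N$ induce a morphism $\hocolim P_n\to N$. It becomes bijective under $\Hom(P,-)$ for every perfect $P$, so it is invertible. Hence the compatible morphisms $\phi(x_n):P_n\to M$ give some $f:N\to M$ with $fx_n=\phi(x_n)$ for all $n$. Every morphism from a perfect complex to $N$ factors through some $x_n$, so $f$ induces $\phi$.
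\end{proof}

\begin{rema}
Theorem \ref{tfun}(I) and Proposition \ref{pmore} give all of \cite[Theorem 1.5]{bon}. They do not require $X$ to be projective or $R$ to be countable or self-injective. This confirms the expectation in \cite[Remark 4.1.4(2)]{bon}. Representability by an object of $\DQ$, over an arbitrary Noetherian ring, was obtained earlier by Modoi \cite{mod}.
\end{rema}

\subsection{On the relation to earlier proofs}\label{scomp}

The passage from $\Dp$ to the larger categories is made in two ways in \cite{bon}. For $\Db$ and $\cD^-$ it uses \cite[Corollary 0.5]{neeA}, and hence the theory of approximable triangulated categories. For $\cD^+$ and $\Du$ it uses an induction along the standard decomposition of a projective bundle. The recent proof of the criterion for $\Db$ and $\cD^-$ by Sanders \cite{san} involves Beilinson's resolution of the diagonal and the Balmer spectrum of pseudo-coherent complexes. Lemma \ref{lgraph} treats all four categories at once and uses no projective geometry.

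The passage from $\Db$ back to $\Dp$ in \cite{bon} uses Grothendieck duality when $X$ is regular. Otherwise it uses \cite[Theorem 0.2]{neeB}, which depends on the strong generation results of \cite{neeS}. The later treatments known to us keep an input of this kind. Goodbody \cite[Corollary 5.1]{goo} states a dg analogue of Theorem \ref{tfun}(II) for proper schemes, and derives it from \cite{neeA}, \cite{neeB} and strong generation. Rossanigo's kernel theorem for functors on coherent objects \cite{ros} relies on universal descent to a regular category. Manali Rahul \cite{mr} avoids representability theorems and even properness, but his passage from $\Dp$ to $\Db$ requires one component to be admissible on both sides.

In our proof these inputs are replaced by Lemmas \ref{ltower} and \ref{lind}. Strong generation would provide one vanishing bound for $H$ on all coherent sheaves. Lemma \ref{lind} needs a bound for only one sheaf $\cO_Z$ at each stage of the induction, and approximation with supports makes the size of this bound irrelevant.

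\begin{rema}
1. A proof of Theorem \ref{tfun}(II) for all Noetherian $R$ cannot start from a strong generator of $\Db$, since there may be none. Indeed, if one object generates $\Db$ as a thick subcategory, then the open set on which it is perfect is the regular locus of $X$. That locus need not be open, even for $X=\Spec R$; see \cite{hoc}.

2. The papers \cite{neeA} and \cite{neeB} contain more than is needed for Theorem \ref{tmain}. They treat abstract triangulated categories, and \cite{neeB} also describes the functors on $\Db$ corepresented by objects of $\cD^-$. We do not reprove those results.
\end{rema}

\end{document}
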